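\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Multi-qubit Parity Gate in One CNOT Time\\ via Two-carrier Cross Resonance Drives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parity gate adds the parity of $n$ control qubits to one target, and simultaneous cross-resonance drives can approximate it in the time of one CNOT. Here we analyze this gate in the Duffing model for every $n$ and every collision-free drive amplitude, with the exchange coupling $J$ as the only small parameter. Through order $J^2$ there is just one cross-drive term, a collective Stark shift caused by the second excited level of the target. We give closed-form pulses that use a short second carrier and phase modulation to cancel this term and all others of its order, including static $ZZ$. The gate takes arbitrarily little more than one CNOT time and has infidelity $O(J^4)$. Further short tones make it exact. We also prove that slow pulses on the target carrier alone, with any echo and rotary tones, have infidelity at least of order $J^2$ unless they are longer than a CNOT by a factor that grows as $\sqrt n$, up to a logarithm. All results are analytical and concern coherent errors.
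\end{abstract}

\maketitle

\section{Introduction}

A circuit built from two-qubit gates must take turns on every shared qubit, and its qubits decohere while they wait. Native multi-qubit gates remove some of this waiting \cite{gu,reagor}. The parity gate, which equals $n$ CNOTs with a common target, is a natural candidate. Up to single-qubit gates it (i) prepares GHZ states, (ii) collects a stabilizer onto an ancilla, with $n=4$ for the surface code \cite{fowler} and $n=6$ for bivariate bicycle codes \cite{bravyi}, and (iii) shortens chains of swaps \cite{itoko}.

On fixed-frequency transmons the usual entangling resource is the Cross-Resonance (CR) drive \cite{paraoanu,rigetti}. Kim et al.\ drove two controls at once to make an $i$Toffoli gate \cite{kim}. Itoko, Malekakhlagh, Kanazawa and Takita then demonstrated the Simultaneous Cross Resonance Parity (SCRP) gate for $n=2$ \cite{itoko}. They showed that the two CR rates add at leading order in the drive amplitudes, and named cross-drive errors at stronger drive as a limitation and larger $n$ as an extension. Later work has used numerical optimization. Xu et al.\ amplify a three-body interaction on three mutually coupled qubits \cite{xu}. Wang et al.\ report simulated three-qubit fidelities above $99.9\%$ at 60~ns, and also optimize a five-qubit gate with a shared control \cite{wang}. Filho et al.\ have realized a gate with one control and two targets, and measured a cross-drive term that survives the echo \cite{filho}. To our knowledge, no construction comes with an error guarantee for general $n$ and strong drives, and no lower bound is known on the cross-drive error.

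In this paper we provide both, in the model of Ref.~\cite{itoko} extended to $n$ controls. Let $J$ be the scale of the exchange couplings and $T_0\propto1/J$ the time of one CNOT at the allowed CR rate. We construct a two-carrier parity gate of duration $(1+\eta)T_0$, for any $\eta>0$, whose infidelity is $O(J^4)$, and we show that an exact gate exists within the same time. In contrast, SCRP and every slow single-carrier variant of that duration have infidelity at least of order $J^2$. Table~\ref{tab} collects the results.

Several ingredients are borrowed. Treating the drive exactly and the coupling perturbatively follows Tripathi, Khezri and Korotkov \cite{tripathi}, and rotary tones come from Ref.~\cite{rotary}. Our phase corrections are in the spirit of DRAG \cite{drag} and of Magnus-based pulse design by linear equations \cite{roque}. Off-resonant tones have been used to cancel $ZZ$ between coupled transmons \cite{wei,mitchell} and to generate $ZZ$ through a shared mode \cite{gorshkov}.

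Section~\ref{sec:ham} derives the effective Hamiltonian. Section~\ref{sec:cal} constructs the gates, and Sec.~\ref{sec:cmp} compares them with what a single carrier allows. Section~\ref{sec:con} discusses limitations and open questions. The longer proofs are in the appendices.

\section{Hamiltonian Analysis}
\label{sec:ham}

We consider $n\ge2$ controls $j=1,\dots,n$, each coupled to a target $t$. In the Duffing model under the rotating-wave approximation, the static and drive Hamiltonians are
\begin{align}
H_s&=\sum_i\Big[\omega_i\hat n_i+\frac{\alpha_i}{2}\hat n_i(\hat n_i-1)\Big]\nonumber\\
&\quad+J\sum_j\kappa_j\big(a_ja_t^\dagger+a_j^\dagger a_t\big),\label{eq:Hs}\\
H_d&=\frac12\sum_i\big(\Omega_ie^{-i\omega_dt}a_i^\dagger+\text{h.c.}\big),\label{eq:Hd}
\end{align}
where $i$ runs over all transmons and $\hat n_i=a_i^\dagger a_i$. Each transmon keeps an arbitrary fixed number $d\ge3$ of levels. The $\alpha_i$ and $\kappa_j$ are real and nonzero, and bare levels of equal excitation number are distinct. All asymptotic statements refer to $J\to0$ with the other parameters, including $n$, fixed.

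The computational states $\ket{s,l}$, with $s\in\{0,1\}^n$ and $l\in\{0,1\}$, are the eigenstates of $H_s$ that continue the bare ones. Write $z_j=(-1)^{s_j}$ and $|s|=\sum_js_j$, and let $X,Y,Z$ act on the target. The parity gate is $P=\bigoplus_sX^{|s|}$. We score a propagator $U$ by the process fidelity
\begin{equation}
F=\Big|2^{-(n+1)}\sum_{s,l}\bra{s,l}P^\dagger U\ket{s,l}\Big|^2,
\end{equation}
which counts leakage as error. As usual, $Z$ rotations of the qubits are free. If $U$ is within $\epsilon$ of $P$ in norm on computational inputs, then $1-F\le\epsilon^2$.

Pulses are described in the slow time $\tau=Jt$. A \emph{window} is an interval with one carrier $\omega_d$ and smooth envelopes that vanish near both ends. A \emph{schedule} is a fixed number of consecutive windows. Their lengths in $\tau$ stay bounded away from zero and infinity as $J\to0$, and the envelopes and their $\tau$ derivatives stay bounded. The control amplitudes $\Omega_j$ need not be small. The target drive is $\Omega_t=2Jv(\tau)$ with $v$ bounded in the same way, as for a rotary tone.

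In the frame of the carrier, with $\Delta_i=\omega_i-\omega_d$, the target has levels $e_l=l\Delta_t+\alpha_tl(l-1)/2$, and control $j$ has the Hamiltonian
\begin{equation}
h_j=\Delta_j\hat n_j+\frac{\alpha_j}2\hat n_j(\hat n_j-1)+\frac12\big(\Omega_ja_j^\dagger+\Omega_j^*a_j\big).
\end{equation}
This matrix is tridiagonal, so its eigenvalues $E^j_m$ are simple for $\Omega_j\ne0$. We assume they are also simple at $\Omega_j=0$. Its eigenvectors $\ket{m(\Omega)}$ continue the bare levels. We take them real for real $\Omega$, and put $\ket{m(re^{i\varphi})}=e^{i\varphi(\hat n_j-m)}\ket{m(r)}$. With $A^j_{mm'}=\bra{m(\Omega_j)}a_j\ket{m'(\Omega_j)}$, the target feels a drive $J\varepsilon_s$, where
\begin{equation}
\varepsilon_s=\varepsilon_0+\sum_jg_jz_j,\qquad g_j=\frac{\kappa_j}2\big(A^j_{00}-A^j_{11}\big),
\end{equation}
and $\varepsilon_0=v+\sum_j\kappa_j(A^j_{00}+A^j_{11})/2$ is the part common to all $s$. At weak drive, $2Jg_j$ reduces to the familiar $ZX$ rate $-J\kappa_j\alpha_j\Omega_j/[\Delta_j(\Delta_j+\alpha_j)]$ \cite{magesan,itoko}.

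We allow amplitudes $|\Omega_j|\le\bar\Omega_j$ on which $|g_j|$ increases with nonzero slope up to a common value $\bar g$. The phase of $g_j$ follows that of $\Omega_j$, so $\varepsilon_0(\tau)$ and the $g_j(\tau)$ can be prescribed freely subject to $|g_j|\le\bar g$. One drive at the full rate makes a CNOT in the time
\begin{equation}
T_0=\frac{\pi}{4J\bar g}.
\end{equation}

Frequency collisions must be excluded, as for any CR gate. For $\omega_d=\omega_t$, call each pair $\{\ket{s,0},\ket{s,1}\}$ a block. For other carriers, each computational state is its own block. A \emph{step} changes the level of at most one control, by any amount, and that of the target by at most one. A carrier is \emph{collision-free to order $r$} if the following holds at all allowed amplitudes: no state outside a block and within $r$ steps of it has the same value of $\sum_jE^j_{m_j}+e_l$ as the block. At $\omega_t$, first order requires only $E^j_s-E^j_m\ne\alpha_t$ for $s\in\{0,1\}$ and $m\neq s$, which concerns one control--target pair at a time. Second order involves at most two controls at a time.

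Besides $\omega_t$, we use a carrier just beyond the $1$--$2$ transition of the target,
\begin{equation}
\omega_c=\omega_t+\alpha_t-\delta,\qquad \delta\,\alpha_t<0.
\end{equation}

\begin{proposition}
\label{prop}
In a window that is collision-free to second order, the propagator on computational inputs is block diagonal in $s$ up to $O(J^2)$. To this accuracy, and up to $Z$ rotations of the controls, block $s$ evolves in the frame of the bare target frequency by $i\partial_\tau u=K_su$. At the carrier $\omega_t$,
\begin{equation}
\begin{split}
K_s={}&\re\varepsilon_s\,X+\im\varepsilon_s\,Y\\
&-J\frac{|\varepsilon_s|^2}{\alpha_t}(1-Z)+J\sum_jB_j(s_j),
\end{split}
\label{eq:Kt}
\end{equation}
and at the carrier $\omega_c$,
\begin{equation}
K_s=-J|\varepsilon_s|^2\Big[\frac1\delta+\Big(\frac1{\Delta_t}-\frac1\delta\Big)Z\Big]+J\sum_jB_j(s_j).
\label{eq:Kc}
\end{equation}
The Hermitian matrix $B_j(s_j)$ depends on no drive other than $\Omega_j$. It is diagonal at $\omega_c$, and it has no $X$ component for real envelopes.
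\end{proposition}

Appendix~\ref{app:exp} proves this and gives $B_j$ explicitly. For real envelopes we define real functions $\zeta_j(\tau)$ and $\mu_j(\tau)$ by
\begin{equation}
\text{traceless part of }\sum_jB_j(s_j)=\sum_{j=0}^nz_j(\zeta_jZ+\mu_jY),
\label{eq:zeta}
\end{equation}
with $z_0\equiv1$. Here $\zeta_j$ contains the static and drive-induced $ZZ$ of pair $j$, and $\mu_j$ comes from the ramps.

Equation~\eqref{eq:Kt} extends the additivity found in Ref.~\cite{itoko} to all orders in the drive amplitudes. The Hamiltonian $JK_s$ contains no $Z_jZ_kX$ term through order $J^2$. The only term that mixes different drives is the Stark shift $|\varepsilon_s|^2/\alpha_t$, and its part that involves two controls is
\begin{equation}
-\frac{2J^2}{\alpha_t}\sum_{j<k}\re(g_jg_k^*)\,Z_jZ_k(1-Z).
\label{eq:cross}
\end{equation}
The CR echo reverses $g_j$ and $Z_j$ together, so it leaves Eq.~\eqref{eq:cross} unchanged. A rotary tone can average out the $Z_jZ_kZ$ part, but the $Z_jZ_k$ part commutes with every operation on the target. At $\omega_c$ that part has the opposite sign and is larger by $|\alpha_t/\delta|$. The construction below rests on this observation.

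\section{Parity gate calibration}
\label{sec:cal}

Our schedule has two windows and needs no echo pulses. Fix $\eta>0$, and let $\bar g_c$ be the largest allowed rate at the carrier $\omega_c$. Choose smooth profiles $0\le g(\tau)\le\bar g$ and $0\le g_c(\tau)\le\bar g_c$ with
\begin{equation}
\int g\,d\tau=\frac\pi4,\qquad
\frac1\delta\int g_c^2\,d\tau+\frac1{\alpha_t}\int g^2\,d\tau=0.
\label{eq:balance}
\end{equation}
The first fits in a window of length $(1+\eta)\pi/(4\bar g)$. Since $\int g^2\le\pi\bar g/4$, the second fits in one of length $(1+\eta)|\delta/\alpha_t|\pi\bar g/(4\bar g_c^2)$.

The \emph{compensation window} comes first. It has carrier $\omega_c$, with $g_j=g_c$ for all $j$ and $\varepsilon_0=0$. The \emph{main window} has carrier $\omega_t$ and
\begin{equation}
g_j=g\,e^{iJp_j(\theta)},\qquad \varepsilon_0=\big[3n+iJp_0(\theta)\big]g,
\label{eq:pulse}
\end{equation}
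where $\theta(\tau)$ is the area of $g$ up to time $\tau$. Each CR tone thus receives a small phase modulation and no extra amplitude.

To specify the $p_j$, compute $\zeta_j$ and $\mu_j$ for the unmodulated pulses, and let $\int_c$ and $\int_m$ denote integrals over the two windows. For $q=n,\dots,2n$ and $j=0,\dots,n$, put
\begin{equation}
c_j(q)=\int_c\zeta_j\,d\tau+\int_m(\zeta_j+i\mu_j)e^{4iq\theta}d\tau,
\end{equation}
and add to $c_0(q)$ the Stark contribution
\begin{equation}
(2q-3n)^2\Big(\frac1\delta-\frac1{\Delta_t}\Big)\int_cg_c^2\,d\tau+\frac{4q^2}{\alpha_t}\int_mg^2e^{4iq\theta}d\tau,
\end{equation}
in which $\Delta_t=\delta-\alpha_t$. With indices $q,r\in\{\pm n,\dots,\pm2n\}$, define
\begin{equation}
G_{qr}=\int_0^{\pi/4}\!e^{4i(q-r)\theta}d\theta=
\begin{cases}
\pi/4,&q=r,\\
\dfrac{i}{2(q-r)},&q-r\text{ odd},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
This is the Gram matrix of linearly independent functions, so it is invertible. The modulations are
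\begin{equation}
p_j(\theta)=\sum_{r,q}e^{-4ir\theta}\,(G^{-1})_{rq}\,b_{jq},
\label{eq:p}
\end{equation}
where $b_{jq}=ic_j(q)$ and $b_{j,-q}=b_{jq}^*$ for $q>0$. Each $p_j$ is the unique combination of these exponentials with $\int_0^{\pi/4}p_je^{4iq\theta}d\theta=b_{jq}$ for all $q$. Its complex conjugate satisfies the same equations, so $p_j$ is real.

\begin{theorem}
\label{thm:closed}
Suppose that $\omega_t$ and $\omega_c$ are collision-free to second order. For every $n$, the schedule of Eqs.~\eqref{eq:balance}--\eqref{eq:p} has
\begin{equation}
T\le(1+\eta)\Big(1+\Big|\frac\delta{\alpha_t}\Big|\frac{\bar g^2}{\bar g_c^2}\Big)T_0,\qquad 1-F=O(J^4).
\end{equation}
For generic transmon frequencies, $\delta$ can be chosen to make the second factor arbitrarily close to one.
\end{theorem}

\emph{Proof.} The duration was bounded above. Put $M=\sum_jz_j$ and $q=2n-|s|$, so that $M+3n=2q$. At order $J^0$ the compensation window acts trivially, and the main window has $K_s=2qgX$. The propagator at time $\tau$ is therefore $e^{-2iq\theta X}$. It ends at $(-iX)^q=(-1)^n(iX)^{|s|}$, which is $P$ up to $Z$ rotations.

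We treat the terms of order $J$ in the interaction picture of this evolution. By Eqs.~\eqref{eq:Kt} and \eqref{eq:Kc}, their component along the identity integrates to
\[
-\frac{JM^2}\delta\int_cg_c^2-\frac{J(M+3n)^2}{\alpha_t}\int_mg^2
\]
plus an affine function of the $z_j$. Equation~\eqref{eq:balance} cancels the $M^2$ terms. What remains is affine, and $Z$ rotations of the controls remove it.

There is no $X$ component at this order. Represent $aZ+bY$ by the complex number $a+ib$. Passing to the interaction picture multiplies it by $e^{4iq\theta}$ in the main window and by $1$ in the compensation window. The modulation adds $Jg\sum_{j=0}^nz_jp_jY$ to $K_s$, and its other effects are $O(J^2)$ or $Z$ rotations of the controls. Since $g\,d\tau=d\theta$, the integrated error is represented by
\[
J\sum_{j=0}^nz_j\Big[c_j(q)+i\int_0^{\pi/4}p_j(\theta)e^{4iq\theta}d\theta\Big].
\]
Every bracket vanishes by Eq.~\eqref{eq:p}. The remainder of the Dyson series is $O(J^2)$, as is the error in Proposition~\ref{prop}. Hence $1-F=O(J^4)$.

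Finally, consider the second-order gaps at $\omega_c$. Those that involve the target alone are $\delta$, $\delta-\alpha_t$ and $2\delta\pm\alpha_t$ up to sign, and are nonzero for small $\delta\ne0$. Every other gap depends linearly and nontrivially on the $\omega_j$ at zero drive. For generic frequencies it is therefore nonzero at $\delta=0$, and it stays nonzero on a fixed neighborhood of $\delta=0$ and $\Omega_j=0$. The weak-drive slope of $g_j$ is also nonzero there. Thus $\bar g_c$ can be held fixed as $\delta$ decreases. \hfill$\square$

The pulses are computed from the $d\times d$ matrices $h_j$ and one $(2n+2)\times(2n+2)$ inverse that is the same for every device. For $j\geq1$, the modulation $p_j$ depends only on the pair $(j,t)$ and the common profiles. An advantage of SCRP, that it is assembled from two-qubit calibration data, is therefore retained.

The remaining error can also be removed at arbitrarily small relative cost in time.

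\begin{theorem}
\label{thm:exact}
Suppose that $\omega_t$ is collision-free to first order, and that at this carrier and zero drive
\begin{equation}
E^j_m-E^j_{m'}\notin\{0,\alpha_t,\dots,(d-2)\alpha_t\}\quad(m\ne m').
\label{eq:generic}
\end{equation}
For every $n$ and $\eta>0$ there is $J_0>0$ such that, for all $0<J<J_0$, some schedule with $T\le(1+\eta)T_0$ has $F=1$.
\end{theorem}

These two hypotheses concern one control--target pair at a time. The schedule is the unmodulated main window followed by short correction windows on the individual transitions (Appendix~\ref{app:exact}). Unlike Theorem~\ref{thm:closed}, this is an existence result, and its number of windows is exponential in $n$.

\section{Comparison with single-carrier gates}
\label{sec:cmp}

We now show that better pulse shapes cannot replace the second carrier. Call a schedule \emph{single-carrier} if all its windows use $\omega_t$, assumed collision-free to second order. Between windows we grant instantaneous, error-free $X_\pi$ pulses on the controls and arbitrary single-qubit gates on the target. This class contains SCRP with ideal echo pulses. It allows any echo pattern, any rotary tone of order $J$, and any slow amplitude or phase modulation. The last includes tuning the carrier to the dressed target frequency.

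Reverse the sign of $g_j$ whenever control $j$ has been flipped an odd number of times, and define
\begin{equation}
\Gamma_{jk}=\int\re(g_jg_k^*)\,d\tau .
\end{equation}

\begin{theorem}
\label{thm:single}
Every single-carrier schedule satisfies
\begin{equation}
1-F\ge\frac{4J^2}{\alpha_t^2}\sum_{j<k}\Gamma_{jk}^2-o(J^2).
\label{eq:gram}
\end{equation}
Moreover, let $x>0$ be fixed.

(i) If $T\le xT_0$ and $x<\sqrt2$, then
\begin{equation}
1-F\ge\binom n2\left[\frac{\pi^2(2-x^2)}{8x\,\alpha_tT_0}\right]^2-o(J^2).
\label{eq:floor}
\end{equation}

(ii) If $T\le xT_0$ and $1-F=o(J^2)$, then
\begin{equation}
x\ge\max\Big\{\sqrt2,\ \frac1\pi\sqrt{\frac n{\lceil\log_2n\rceil}}\Big\}.
\end{equation}

(iii) For every $\eta>0$ there is a single-carrier schedule with $T\le(1+\eta)\,nT_0/\sqrt{n-1}$ and $1-F=O(J^4)$.
\end{theorem}

The proof is in Appendix~\ref{app:single}. By Eq.~\eqref{eq:gram}, an accurate gate needs mutually orthogonal envelopes. A fast gate needs nearly parallel ones, since all controls must rotate the target about the same axis.

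\begin{table}[b]
\caption{Parity gates with $n$ controls as $J\to0$. Durations are in units of $T_0$, and $\eta>0$ is arbitrary. The two single-carrier lower bounds are from Theorem~\ref{thm:single}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Schedule&Duration&$1-F$\\
\hline
Single carrier (e.g.\ SCRP)&$\le x<\sqrt2$&$\gtrsim J^2$\\
Single carrier, necessary&$\gtrsim\sqrt{n/\log n}$&$o(J^2)$\\
Single carrier, achieved&$(1+\eta)n/\sqrt{n-1}$&$O(J^4)$\\
Two carriers (Theorem~\ref{thm:closed})&$1+\eta$&$O(J^4)$\\
More tones (Theorem~\ref{thm:exact})&$1+\eta$&$0$
\end{tabular}
\end{ruledtabular}
\end{table}

The leading term of Eq.~\eqref{eq:floor} depends on the device only through $\alpha_tT_0$. Take $x=1$ and $\alpha_t/2\pi=-340$~MHz, as in Ref.~\cite{itoko}. For $T_0=300$~ns it is $3.7\times10^{-6}$ per pair of controls, far below the error of about $10^{-2}$ measured there. For $T_0=60$~ns, the time scale of Ref.~\cite{wang}, it is $9.3\times10^{-5}$ per pair. This gives $5.6\times10^{-4}$ for $n=4$ and $1.4\times10^{-3}$ for $n=6$. These figures are evaluations of the leading term only. They indicate that the cross-drive phase matters for fast gates of high weight.

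\section{Conclusion and outlook}
\label{sec:con}

Simultaneous CR drives can implement a parity gate of any weight in essentially one CNOT time, at any collision-free amplitude. Two carriers lower the coherent infidelity from order $J^2$ to $O(J^4)$ with explicit pulses, and further short tones lower it to zero. With the target carrier alone, the first improvement costs a factor of $\sqrt n$ in time, up to a logarithm.

The guarantees are asymptotic in $J$, and we have not tested them by simulation or experiment. Their constants depend on $n$, $\eta$ and the gaps, and are not uniform as $\delta\to0$. In practice $|\delta|$ must stay well above the bandwidth of the compensation window, and $G^{-1}$ grows with $n$. The model omits decoherence, counter-rotating terms, spectators and direct coupling between controls. Theorem~\ref{thm:single} does not apply to pulses with bandwidth comparable to $\alpha_t$, or to the strongly coupled regime of Ref.~\cite{xu}.

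Two questions remain. One is whether the logarithm in Theorem~\ref{thm:single}(ii) can be removed. The other is whether the compensation tone can run during the main window, which would eliminate its time cost and require a Floquet version of Proposition~\ref{prop}.

\appendix

\section{Expansion at fixed drive amplitude}
\label{app:exp}

We use standard adiabatic perturbation theory \cite{teufel}, written out to the order needed. In the instantaneous eigenbases of the $h_j$, the Schr\"odinger equation is $iJ\partial_\tau\psi=(H_0+JV)\psi$. Here $H_0$ is diagonal with entries $\sum_jE^j_{m_j}+e_l$, and
\begin{equation}
V=\Big[\Big(v+\sum_j\kappa_jA^j\Big)a_t^\dagger+\text{h.c.}\Big]+\sum_jD^j,
\end{equation}
with $D^j_{mm'}=-i\bra{m(\Omega_j)}\partial_\tau\ket{m'(\Omega_j)}$. Each application of $V$ makes at most one step.

Let $\iota$ embed a block of energy $E(\tau)$. Let $R$ equal $(E-H_0)^{-1}$ on the states outside the block that are within two steps of it, and zero elsewhere. It is smooth and bounded by the collision hypothesis. Define
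\begin{gather}
K^{(0)}=\iota^\dagger V\iota,\qquad K^{(1)}=\iota^\dagger VRV\iota,\nonumber\\
W_1=RV\iota,\quad W_2=R\big(VW_1-i\partial_\tau W_1-W_1K^{(0)}\big).
\end{gather}
Put $W=\iota+JW_1+J^2W_2$ and $K=K^{(0)}+JK^{(1)}$. Comparing powers of $J$ gives
\begin{equation}
(H_0+JV)W-iJ\partial_\tau W-W(E+JK)=O(J^3).
\end{equation}
If $i\partial_\tau u=Ku$, then $We^{-i\int E\,d\tau/J}u$ solves the Schr\"odinger equation with a residual $O(J^3)$. The window lasts a time $O(1/J)$, so by Duhamel's formula this vector is within $O(J^2)$ of the true solution.

Near the ends of the window, $V$ is the exchange coupling alone. It conserves excitation number, so it does not connect the two states of a block. The columns of $\iota+JW_1$ are then the first-order eigenvectors of $H_s$, which equal the computational states up to $O(J^2)$.

Dropping $W_2$ and $K^{(1)}$ gives a \emph{first-order version} of the statement. It has error $O(J)$ and requires gaps only to the states connected to the block by one matrix element of $V$. It holds for any diagonal $H_0$ and any block of degenerate basis states.

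It remains to evaluate $K$. The energy $E$ and the diagonal of $D^j$ give $Z$ rotations of the controls and the bare precession of the target. The rest of $K^{(0)}$ is $\varepsilon_s\ket1\bra0+\text{h.c.}$ at $\omega_t$, and zero at $\omega_c$.

The intermediate states in $K^{(1)}$ are of two kinds. In the first kind no control changes level, and the coupling is $\varepsilon_sa_t^\dagger+\text{h.c.}$ At $\omega_t$ only level 2 of the target lies outside the block, and it shifts level 1 by $-2|\varepsilon_s|^2/\alpha_t$. At $\omega_c$ we have $e_1-e_0=\Delta_t$ and $e_2-e_1=\delta$. Levels 0 and 1 then shift by $-|\varepsilon_s|^2/\Delta_t$ and $|\varepsilon_s|^2(1/\Delta_t-2/\delta)$. These are the Stark terms of Eqs.~\eqref{eq:Kt} and \eqref{eq:Kc}.

In the second kind, control $j$ moves to a level $m\ne s_j$. The second step must return that same control, so no other drive enters. Omit the index $j$ and put $w_m=E_s-E_m$. For $l=0,1$,
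\begin{equation}
\begin{split}
\bra lB(s)\ket l=\sum_{m\ne s}\bigg[&\frac{\kappa^2(l+1)|A_{ms}|^2}{w_m+e_l-e_{l+1}}\\
&+\frac{\kappa^2l\,|A_{sm}|^2}{w_m+e_l-e_{l-1}}+\frac{|D_{ms}|^2}{w_m}\bigg],
\end{split}
\end{equation}
where the middle term is absent for $l=0$. At $\omega_t$ there is also the off-diagonal element
\begin{equation}
\bra1B(s)\ket0=\kappa\sum_{m\ne s}\frac{A_{sm}D_{ms}+D_{sm}A_{ms}}{w_m}.
\end{equation}
For real envelopes, $A$ is real and $D$ is imaginary. This element is then imaginary, so $B$ has no $X$ component. Proposition~\ref{prop} follows.

As a check, at zero drive these formulas give the known static $ZZ$ shift $2J^2\kappa^2[(\Delta-\alpha_t)^{-1}-(\Delta+\alpha_j)^{-1}]$, with $\Delta=\omega_j-\omega_t$ \cite{magesan}.

\section{Exact gate}
\label{app:exact}

We prove Theorem~\ref{thm:exact}. The method combines a full-rank loop \cite{krener,sontag} with averaging and a topological argument \cite{caponigro}. Here it is applied in slow time, so that the correction occupies an arbitrarily small fraction of the gate.

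Choose a unitary $1+O(J)$ that maps the bare computational states to the true ones, and conjugate all propagators by it. This changes them by $O(J)$ and lets us use the bare basis. A \emph{local phase} is a tensor product of diagonal unitaries.

\subsection{Available generators}

First, drive transmon $i$ alone at the frequency $\omega_i+l\alpha_i$, with an amplitude of order $J$ that we include in $V$. The other transitions of this transmon are off resonance because $\alpha_i\ne0$. The exchange terms are off resonance by Eq.~\eqref{eq:generic}. The first-order version of Appendix~\ref{app:exp}, applied to all levels, gives the generators $\ket{l+1}\bra l+\text{h.c.}$ and $i\ket{l+1}\bra l+\text{h.c.}$ on transmon $i$.

Second, drive control $j$ alone at $\omega_t$, with a fixed positive profile. Take it weak enough that Eq.~\eqref{eq:generic} persists. This gives the generator $C_j\otimes X$, with $X$ acting on levels 0 and 1 of the target. The diagonal matrix $C_j$ holds the averages of $\kappa_jA^j_{mm}$ over the profile. It is not a multiple of the identity, because $g_j$ is nonzero and of one sign.

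Stretch either profile to slow length $|p|$. For each of these generators $L$, each $p\ne0$ and each local phase $\Lambda$, we obtain a window whose laboratory-frame propagator obeys
\begin{equation}
U\Lambda=\Lambda'e^{-ipL}+O(J),
\label{eq:window}
\end{equation}
where $\Lambda'$ is another local phase. Indeed, conjugation by $\Lambda$ only changes the phase of the resonant matrix element. The phase of the tone absorbs this change, along with the sign of $p$. The tone phase and $\Lambda'$ depend continuously on $p$, $\Lambda$ and the starting time. The error is uniform for $p$ in a compact set that excludes zero.

These generators span $\mathfrak{su}(d^{n+1})$ as a Lie algebra. To see this, note that the first family generates $\mathfrak{su}(d)$ on each transmon. Under single-transmon unitaries, $\mathfrak{su}(d^{n+1})$ splits into inequivalent irreducible components $\mathfrak m_S$. They consist of operators that are traceless on each transmon of a nonempty set $S$ and trivial elsewhere. The generated algebra is a sum of such components, and it contains each $\mathfrak m_{\{j,t\}}$. Commuting $O\otimes X$ with $O_k\otimes Y$, where $O_k$ acts on a new control $k$, adds $k$ to $S$. This yields every $S$ containing $t$. Commuting $O\otimes X$ with a suitable $O_j\otimes X$, where $j\in S$, has a component in $\mathfrak m_{S\setminus\{t\}}$ because $\tr X^2\ne0$. This yields all other $S$.

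\subsection{A short correction loop}

We work modulo global phase, in a group of dimension $N=d^{2(n+1)}-1$. There are generators $L_1,\dots,L_N$ and an arbitrarily small $p^*\in\mathbb R^N$ such that
\begin{equation}
\Phi(p)=e^{-ip_NL_N}\cdots e^{-ip_1L_1}
\end{equation}
has rank $N$ at $p^*$. This follows by induction \cite{krener}. Suppose a product of $k<N$ factors is an immersion near some small parameter value. If the right-invariant vector fields of all generators were tangent to its image there, their brackets would be too, contradicting the previous paragraph. Some generator is therefore transverse at a nearby point, and appending it raises the rank.

Full rank is an open condition, so we may take all $p_i^*\ne0$. Then $f(p)=\Phi(p^*)^{-1}\Phi(p)$ is a diffeomorphism from a small closed ball $\mathcal B$ about $p^*$ onto a neighborhood of the identity. It is realized by $2N$ windows. We choose $p^*$ and $\mathcal B$ so small that these take at most $\eta T_0/2$.

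Start with the main window, with all $p_j=0$ in Eq.~\eqref{eq:pulse} and duration $(1+\eta/2)T_0$. Let $\Pi$ embed the computational subspace. The first-order version of Appendix~\ref{app:exp} gives $\Lambda_0^{-1}U_m\Pi=\Pi P+O(J)$ for a local phase $\Lambda_0$. Two isometries at distance $O(J)$ are related by a unitary at distance $O(J)$ from the identity. Hence there is a unitary $Q=1+O(J)$ with $Q\Lambda_0^{-1}U_m\Pi=\Pi P$.

Append the correction windows. By Eq.~\eqref{eq:window}, their exact propagator satisfies $U_{\rm corr}(p)\Lambda_0=\Lambda(p)f_J(p)$, where $\Lambda(p)$ is a local phase. The map $f_J$ is continuous, and $f_J=f+O(J)$ uniformly on $\mathcal B$. Since $f$ is also invertible on a slightly larger ball, the map
\begin{equation}
p\longmapsto p^*+p-f^{-1}\big(f_J(p)Q^{-1}\big)
\end{equation}
is continuous for small $J$ and sends $\mathcal B$ to within $O(J)$ of $p^*$. By Brouwer's theorem it has a fixed point, at which $f_J(p)=Q$. There $U_{\rm corr}U_m\Pi=\Lambda(p)\Pi P$, which is the parity gate up to $Z$ rotations. \hfill$\square$

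\section{Single-carrier bounds}
\label{app:single}

We prove Theorem~\ref{thm:single}. For the lower bounds it suffices to consider sequences $J\to0$ on which $1-F=O(J^2)$, since all the claimed bounds are of that order. Each control is then flipped an even number of times. We count the free $Z$ rotations as part of the schedule.

\subsection{The Gram matrix bound}

By Proposition~\ref{prop}, the propagator is $\bigoplus_se^{i\chi_s}S_s+O(J^2)$, with $S_s\in SU(2)$ and
\begin{equation}
\chi_s=\text{affine}(s)+\frac{2J}{\alpha_t}\sum_{j<k}\Gamma_{jk}z_jz_k.
\end{equation}
The inserted gates change only the affine part. Let $\tilde F$ be the fidelity of this block-diagonal operator. The quantity $\sqrt{1-F}$ is a trace distance between Choi states, so $\sqrt{1-F}=\sqrt{1-\tilde F}+O(J^2)$.

The numbers $\frac12\tr[(iX)^{-|s|}S_s]$ are real and at most one in modulus. Therefore $\tilde F^{1/2}\le\E_s|\cos\gamma_s|$, where $\E_s$ is the uniform average and $\gamma_s$ differs from $\chi_s$ by an affine function. It follows that $1-\tilde F\ge\E_s\sin^2\gamma_s$.

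Each $\gamma_s$ thus lies within $O(J)$ of $\pi\mathbb Z$, and so does its affine part. An affine function is determined by its values at the zero string and the $n$ strings of weight one. By subtracting an affine function with values in $\pi\mathbb Z$, we can therefore make every $\gamma_s=O(J)$. Then $\E_s\sin^2\gamma_s=\E_s\gamma_s^2+O(J^4)$. The functions $z_jz_k$ are orthonormal and orthogonal to affine functions, which proves Eq.~\eqref{eq:gram}.

\subsection{Duration bounds}

Pass to a subsequence on which the window lengths, envelopes and inserted gates converge. In the limit, $S_s$ is generated by $\re\varepsilon_sX+\im\varepsilon_sY$ together with gates independent of $s$. The slow duration is $\ell\le\pi x/(4\bar g)$. Since $F\to1$, the final value is $S_s=e^{ia(s)}X^{|s|}$ with $a$ affine.

Fix $j\ne k$, and vary only these two bits of the zero string. Because $\det S_s=1$, flipping either bit multiplies $S_s$ by $\pm iX$. If the two signs agree, then $S_{11}=-S_{00}$. Otherwise $S_{10}=-S_{01}$. In both cases two trajectories start together and end at antipodal points of the unit sphere $SU(2)$. Their generators differ in norm by $2|g_j\pm g_k|$, and the metric is bi-invariant. For the appropriate sign, Cauchy--Schwarz gives
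\begin{equation}
\pi\le2\int|g_j\pm g_k|\,d\tau\le2\sqrt{\ell\,\big(2\bar g^2\ell+2|\Gamma_{jk}|\big)}.
\end{equation}
Hence
\begin{equation}
|\Gamma_{jk}|\ge\frac{\pi^2}{8\ell}-\bar g^2\ell\ge\frac{\pi^2(2-x^2)}{16\,xJT_0}.
\end{equation}
With Eq.~\eqref{eq:gram}, this proves (i) and the bound $x\ge\sqrt2$ in (ii).

For the other bound in (ii), Eq.~\eqref{eq:gram} forces $\Gamma_{jk}=0$ in the limit for all $j\ne k$. Let $S(\tau)$ be the trajectory of the zero string and $S^{(j)}(\tau)$ that of the string with only bit $j$ set. Define vectors $\bm g_j(\tau)\in\mathbb R^3$ by
\[
\bm g_j\cdot\bm\sigma=S^\dagger(\re g_j\,X+\im g_j\,Y)S .
\]
A common rotation preserves inner products, so the $\bm g_j$ are orthogonal in $L^2$ and satisfy $|\bm g_j|\le\bar g$. The relative propagator $V_j=S^\dagger S^{(j)}$ is unaffected by the inserted gates, and obeys $i\partial_\tau V_j=-2(\bm g_j\cdot\bm\sigma)V_j$. It ends at $\pm iX$, so $\|V_j(\ell)-1\|=\sqrt2$.

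For an interval $I$, put $\bm u_{j,I}=2\int_I\bm g_j\,d\tau$. The Trotter inequality gives
\[
\big\|e^{i\bm u\cdot\bm\sigma}e^{i\bm u'\cdot\bm\sigma}-e^{i(\bm u+\bm u')\cdot\bm\sigma}\big\|\le\tfrac12\big(|\bm u|^2+|\bm u'|^2\big).
\]
Let $\mathcal D_k$ be the partition of $[0,\ell]$ into $2^k$ equal intervals. The ordered product of the exponentials over $\mathcal D_k$ converges to $V_j(\ell)$. Telescoping over $k$ yields
\begin{equation}
\sqrt2\le|\bm u_{j,[0,\ell]}|+\frac12\sum_{k\ge1}\sum_{I\in\mathcal D_k}|\bm u_{j,I}|^2.
\label{eq:dyadic}
\end{equation}

Bessel's inequality, applied to the indicator of $I$ in each of three directions, gives $\sum_j|\bm u_{j,I}|^2\le12\bar g^2\ell|I|$. Set $y=\bar g\ell$. Averaged over $j$, the first term of Eq.~\eqref{eq:dyadic} is at most $\sqrt{12y^2/n}$, and each inner sum is at most $12y^2/n$. The inner sum at level $k$ is also at most $4y^2/2^k$, because $|\bm u_{j,I}|\le2\bar g|I|$. Use the former bound for $k\le k_0=\lceil\log_2n\rceil$ and the latter beyond. With $w=k_0y^2/n$, we obtain
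\begin{equation}
\sqrt2\le\sqrt{12y^2/n}+(6k_0+2)\frac{y^2}n\le\sqrt{12w}+8w.
\end{equation}
This fails for $w\le1/16$. Thus $y>\frac14\sqrt{n/k_0}$, and $y\le\pi x/4$ proves (ii).

\subsection{A schedule attaining (iii)}

Let $m\equiv n\pmod2$ satisfy $m\le\sqrt n<m+2$. Mix the uniform distributions on the sign patterns $\sigma\in\{\pm1\}^n$ with sums $m$ and $m+2$ so that $\E(\sum_j\sigma_j)^2=n$. By symmetry, $\E\sigma_j\sigma_k=0$ for $j\ne k$. The sum has variance at most one, so $\E\sigma_j\ge\sqrt{n-1}/n$.

Give each pattern a window of length proportional to its probability, with $g_j=\sigma_jf$ and $\varepsilon_0=0$. Here $f$ is one nonnegative profile, stretched to fit the window, whose mean is close to $\bar g$. Then $\Gamma_{jk}=0$, and $\int g_j=\pi/4$ is reached within the time $(1+\eta/2)nT_0/\sqrt{n-1}$.

Append $2^n$ equal windows of total duration $\eta T_0/2$, with $g_j=2^{-j}\sigma_jf$ and $\sigma$ running over all patterns. These change neither $\int g_j$ nor $\Gamma_{jk}$. In the window with all signs positive, take $\varepsilon_0=f$. In another, choose a real $\varepsilon_0$ that makes the total $\int\varepsilon_0=3n\pi/4$. As in the proof of Theorem~\ref{thm:closed}, the gate is now $P$ at order $J^0$. At order $J$ the identity component is affine, and there remains one complex $Z+iY$ error for each $s$.

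In the all-positive window, add $iJf\,p(\theta)$ to $\varepsilon_0$, where now $\theta=\int f\,d\tau$. This shifts the error of block $s$ by a phase factor times $J\int p(\theta)e^{2i\lambda_s\theta}d\theta$, with $\lambda_s=1+\sum_j2^{-j}z_j$. The $\lambda_s$ are positive and distinct, so the functions $e^{\pm2i\lambda_s\theta}$ have an invertible Gram matrix. As in Eq.~\eqref{eq:p}, a real $p$ cancels all $2^n$ errors, and $1-F=O(J^4)$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{gu} X.~Gu et al., PRX Quantum \textbf{2}, 040348 (2021).
\bibitem{reagor} M.~J.~Reagor, T.~C.~Bohdanowicz, D.~Rodriguez Perez, E.~A.~Sete, and W.~J.~Zeng, arXiv:2211.06382.
\bibitem{fowler} A.~G.~Fowler, M.~Mariantoni, J.~M.~Martinis, and A.~N.~Cleland, Phys. Rev. A \textbf{86}, 032324 (2012).
\bibitem{bravyi} S.~Bravyi et al., Nature \textbf{627}, 778 (2024).
\bibitem{itoko} T.~Itoko, M.~Malekakhlagh, N.~Kanazawa, and M.~Takita, \emph{Three-qubit parity gate via simultaneous cross resonance drives}, arXiv:2309.11287.
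\bibitem{paraoanu} G.~S.~Paraoanu, Phys. Rev. B \textbf{74}, 140504 (2006).
\bibitem{rigetti} C.~Rigetti and M.~Devoret, Phys. Rev. B \textbf{81}, 134507 (2010).
\bibitem{kim} Y.~Kim et al., Nat. Phys. \textbf{18}, 783 (2022).
\bibitem{xu} X.~Xu, S.~Wang, R.~Joshi, R.~Hai, and M.~H.~Ansari, \emph{Parity cross-resonance: A multiqubit gate}, arXiv:2508.10807.
\bibitem{wang} G.~Wang, Y.~Song, P.-B.~Li, and X.-H.~Deng, \emph{All-microwave multiqubit gates}, arXiv:2609.39834.
\bibitem{filho} N.~F.~G.~Filho et al., \emph{Dual-target simultaneous cross-resonance in fixed-frequency transmons}, arXiv:2612.38518.
\bibitem{tripathi} V.~Tripathi, M.~Khezri, and A.~N.~Korotkov, Phys. Rev. A \textbf{100}, 012301 (2019).
\bibitem{rotary} N.~Sundaresan et al., PRX Quantum \textbf{1}, 020318 (2020).
\bibitem{drag} F.~Motzoi, J.~M.~Gambetta, P.~Rebentrost, and F.~K.~Wilhelm, Phys. Rev. Lett. \textbf{103}, 110501 (2009).
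\bibitem{roque} T.~Figueiredo Roque, A.~A.~Clerk, and H.~Ribeiro, npj Quantum Inf. \textbf{7}, 28 (2021).
\bibitem{wei} K.~X.~Wei et al., arXiv:2106.00675.
\bibitem{mitchell} B.~K.~Mitchell et al., Phys. Rev. Lett. \textbf{127}, 200502 (2021).
\bibitem{gorshkov} A.~V.~Gorshkov et al., \emph{Cavity-mediated cross-cross-resonance gate}, arXiv:2506.03239.
\bibitem{magesan} E.~Magesan and J.~M.~Gambetta, Phys. Rev. A \textbf{101}, 052308 (2020).
\bibitem{teufel} S.~Teufel, \emph{Adiabatic Perturbation Theory in Quantum Dynamics} (Springer, 2003).
\bibitem{krener} A.~J.~Krener, SIAM J. Control \textbf{12}, 43 (1974).
\bibitem{sontag} E.~D.~Sontag, IEEE Trans. Autom. Control \textbf{40}, 1210 (1995).
\bibitem{caponigro} M.~Caponigro and M.~Sigalotti, SIAM J. Control Optim. \textbf{56}, 2901 (2018); T.~Chambrion, N.~Boussa\"id, and M.~Caponigro, arXiv:2404.08290.
\end{thebibliography}

\end{document}
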